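\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zg}{\mathbb{Z}_g}
\newcommand{\calA}{\mathcal{A}}

\begin{document}
\title{Optimal Gaps and Prescribed Capacities of Sum-networks for Different Message Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \textit{sum-network} every terminal must compute the finite field sum of all the source messages. Tripathy and Ramamoorthy showed that with $N$ sources, changing the field can reduce the coding capacity by a factor of order $\sqrt N$. We find the optimal order of this factor for every set $P$ of favored characteristics. It is $\Theta(N)$ if $P$ is finite, $\Theta(\log N)$ if $P$ is cofinite, and $1$ otherwise. We also show that an assignment of finitely many positive rational values to the primes is the capacity of a sum-network if and only if it is eventually constant. Finally, we construct a sum-network whose capacity takes infinitely many values and equals $1$ exactly in the characteristics $p\equiv\pm2\pmod 5$. All upper bounds hold for nonlinear codes.
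\end{abstract}

\section{Introduction}
Delivering the sum of several sources to several terminals is a basic problem of function computation over networks \cite{RL,RD}. When the terminals demand individual messages, the coding capacity is the same over all alphabets \cite{CDFZ}. Tripathy and Ramamoorthy \cite{TR15} proved that this fails for sums. From a Steiner triple system on $v$ points they built a sum-network with $N=v(v+5)/6$ sources and as many terminals, whose capacity is $1$ in characteristic $2$ and $6/(5+v)$ in odd characteristic. The gap between the two values is a factor of about $\sqrt{N/6}$.

Reference \cite{TR18} extends this construction to general incidence structures and gives networks whose capacities differ over several fields. Rai and Dey \cite{RD} realized every finite or cofinite set of primes as the set of characteristics in which a sum-network is linearly solvable, and Das and Rai \cite{DR} extended this to rational rates. For ordinary networks restricted to linear codes, Pe\~na and Sarria \cite{PS} obtained unbounded gaps for all such sets. In the other direction, the bounds of Rai, Dey and Shenvi \cite{RDS} imply that the gap of a sum-network is at most the number of sources, and at most the number of terminals.

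In this work we ask how large the gap can be, and which functions of the characteristic occur as capacities.

\subsection{Main contribution}
\begin{itemize}
\item We determine the order of the largest gap between the characteristics inside and outside any set $P$ of primes (Theorem~\ref{thm:gap}). With $N$ sources it is $\Theta(N)$, $\Theta(\log N)$ or $1$ according as $P$ is finite, cofinite or neither. In particular, the capacities of \cite{TR15} can be obtained with $3(v+1)/2$ sources, which is optimal within a factor of $9$. If the number of terminals is also limited to $N$, the gap for finite $P$ is $N^{1-o(1)}$. To our knowledge, no unbounded gap was known for cofinite $P$ when nonlinear codes are allowed.
\item We realize every eventually constant assignment of positive rational capacities to the primes. We also show that the uniform limits of capacity functions are exactly the nonnegative functions that converge as $p\to\infty$ (Theorem~\ref{thm:profile}).
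\item One might then expect every capacity function to be eventually constant. We disprove this with a network having eleven sources (Theorem~\ref{thm:golden}).
\end{itemize}

Section~\ref{sec:problem} states the problem and Section~\ref{sec:construction} describes the networks. Upper bounds are proved in Section~\ref{sec:upper} and linear codes are given in Section~\ref{sec:codes}. Section~\ref{sec:main} combines them into the main theorems.

\section{Problem formulation}\label{sec:problem}
A sum-network is a finite directed acyclic graph with unit-capacity edges, $s$ source nodes and $t$ terminal nodes. Parallel edges are allowed; subdividing them changes nothing. We assume that every source has a path to every terminal. In an $(m,n)$ code over a finite field $\mathcal F$, source $u$ holds a message $X_u\in\mathcal F^m$, and each edge carries a vector in $\mathcal F^n$ that is an arbitrary function of what is available at its tail. Every terminal must recover $Z=\sum_uX_u$ for all values of the messages. The capacity is the supremum of $m/n$ over all such codes.

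As additive groups, $\F_{p^e}^m\cong\F_p^{em}$. Hence an $(m,n)$ code over $\F_{p^e}$ is an $(em,en)$ code over $\F_p$, and conversely. Since a code can be repeated, the capacity depends only on the characteristic $p$. We denote it by $C_p$ and work over $\F_p$. In entropy computations the messages are independent and uniform, and logarithms have base $p$. We write $[\cdot]$ for the indicator of a condition.

We use two known facts.
\begin{itemize}
\item If $\eta$ is the smallest min-cut between a source and a terminal, then \cite[Theorems 1 and 2, Table I]{RDS}
\begin{equation}\label{eq:rds}
\eta/\min(s,t)\le C_p\le\eta .
\end{equation}
\item The reverse of a sum-network is obtained by reversing all edges and exchanging sources with terminals. If a sum-network has a linear $(m,n)$ code, so does its reverse \cite{RD}.
\end{itemize}

Let $P$ be a nonempty proper subset of the primes. The \textit{gap} of a network for $P$ is
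\[
\inf_{p\in P}C_p\Big/\sup_{q\notin P}C_q .
\]
Let $\Gamma_P(s,t)$ be the supremum of the gap over networks with at most $s$ sources and $t$ terminals, where $\infty$ means no restriction. A single edge shows that $\Gamma_P(s,t)\ge1$.

\section{Construction of the sum-networks}\label{sec:construction}
All our networks have the layout used in \cite{TR15,TR18}. There is a set of vertex-disjoint \textit{bottleneck} edges. A source \textit{feeds} a bottleneck if it has an edge to its tail, and a terminal \textit{reads} a bottleneck if it has an edge from its head. A source has a \textit{direct} edge to a terminal whenever it feeds none of the bottlenecks that the terminal reads. Other direct edges are present only where stated.

We write $W_w$ for the vector on bottleneck $w$, and $\Sigma_w$ for the sum of the messages that feed $w$. For a set $J$ of bottlenecks, $W_J=(W_w)_{w\in J}$, and $\Sigma_J$ is the sum of the messages that feed $J$, each counted once. Throughout, $k\ge2$ and $r\ge1$ are integers, $g=k+1$, and $\Zg$ denotes the integers modulo $g$.

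\subsection{The network $G_1(k,r)$}
The bottlenecks are the points $w=(w_0,\dots,w_r)\in\Zg^{r+1}$. For $1\le i\le r$, let $d_i$ have a $0$ in coordinate $i$ and a $1$ in every other coordinate. A \textit{line of direction $i$} is a set $\{w+\lambda d_i:\lambda\in\Zg\}$. On such a line coordinate $i$ is constant, and every other coordinate takes each value once. The $g^r$ lines of one direction partition the points.
\begin{itemize}
\item \textit{Sources}: for $0\le i\le r$ and $c\in\Zg$, source $(i,c)$ feeds all $w$ with $w_i=c$.
\item \textit{Terminals}: each point has a terminal that reads only that point, and each line has a terminal that reads the points of that line.
\end{itemize}
Thus $G_1$ has $g(r+1)$ sources, and its reverse $G_1^R$ has $g(r+1)$ terminals.

\subsection{The network $G_2(k,r)$}
The bottlenecks are the points $w=(w_1,\dots,w_r)\in\Zg^r$.
\begin{itemize}
\item \textit{Sources}: these are the pairs $(j,u)$ with $0\le j\le r$ and $u\in\Zg^r$, subject to $u_{j+1}=0$ if $j<r$. We call $j$ the \textit{level}. Source $(j,u)$ feeds $w$ if $w_i\ne u_i$ for all $i\le j$ and $w_i=u_i$ for all $i>j$.
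\item \textit{Terminals}: these are the pairs $(l,z)$ with $0\le l\le r$ and $z\in\Zg^r$. Coordinate $i$ is \textit{free} if $i\le l$ and $z_i=0$. The terminal reads all $w$ that agree with $z$ outside the free coordinates. It also has direct edges from all sources of level less than $l$.
\end{itemize}
There are $g^r+rg^{r-1}$ sources and $(r+1)g^r$ terminals.

Define a $g\times g$ matrix $K$ by $K(0,u)=1$ and $K(z,u)=[z\ne u]$ for $z\ne0$. For $j\ge l$ put
\[
\omega_l(z;j,u)=\prod_{l<i\le j}[z_i\ne u_i]\prod_{i>j}[z_i=u_i],
\]
and let
\begin{equation}\label{eq:Z}
Z_{l,z}=\sum_{(j,u):\,j\ge l}\Big(\prod_{i\le l}K(z_i,u_i)\Big)\,\omega_l(z;j,u)\,X_{j,u}.
\end{equation}
Suppose that terminal $(l,z)$ has $f$ free coordinates. Counting one coordinate at a time shows that a source of level at least $l$ feeds exactly $k^f$ of its bottlenecks if its coefficient in \eqref{eq:Z} is $1$, and none otherwise. So $Z_{l,z}$ is the sum of the messages that have no direct edge to $(l,z)$.

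\begin{example}
In $G_2(2,1)$ there is a message $x$ of level $0$ and there are messages $a_0,a_1,a_2$ of level $1$. The three sums $\Sigma_w$ are $x+a_1+a_2$, $a_0+a_2$ and $a_0+a_1$. In odd characteristic, a terminal that knows $x$ obtains $a_0+a_1+a_2$ from them by dividing by $2$. In characteristic $2$ they reveal $x$ instead. The all-but-one pattern of the $a_i$ is the one used for cofinite sets in \cite{RD,DR}. The $r$ levels make its cost accumulate.
\end{example}

\subsection{The network $G_3(k,h,v)$}
Here we amplify a gap by composing a Boolean function with itself, a standard device (see, e.g., \cite{NW}). Let $f_0(y)=y$. The function $f_h$ has $D=g^h$ variables, split into $g$ equal blocks, and equals $1$ when $f_{h-1}$ equals $1$ on at least $k$ blocks. A \textit{minterm} of $f_0$ is its one variable. A minterm of $f_h$ is a union of minterms of $f_{h-1}$, one from each of $k$ blocks, so it has $d=k^h$ elements.

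Let $v\ge D$. The bottlenecks are the $d$-subsets of $\{1,\dots,v\}$.
\begin{itemize}
\item \textit{Sources}: for each $D$-subset $U$, let $f_U$ be $f_h$ applied to the variables indexed by $U$ in increasing order. Source $U$ feeds the minterms of $f_U$.
\item \textit{Terminals}: each subset $Y$ with $|Y|\le D$ has a terminal that reads all $d$-subsets of $Y$.
\end{itemize}
There are at most $(v+1)^D$ sources and at most $(v+1)^D$ terminals. The following is proved in Appendix~\ref{app:threshold}.

\begin{lemma}\label{lem:threshold}
The number of minterms in the support of $y\in\{0,1\}^D$ is $0$ if $f_h(y)=0$, and is $1$ modulo $k$ if $f_h(y)=1$. Moreover, $f_h$ is a multilinear integer polynomial in which the coefficient of $y_1\cdots y_D$ is, up to sign, a power of $k$.
\end{lemma}

\subsection{The network $G_4$}
There are eleven sources, with messages $x_0,x_1,\dots,x_5,y_1,\dots,y_5$. Write $x_{12}=(x_1,x_2)$ and $x_{45}=(x_4,x_5)$, and similarly for $y$. We use the same name for a bottleneck and its content. The bottlenecks are
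\begin{itemize}
\item $A_i$, fed by $x_i,y_i$, for $i=1,2,3$;
\item a pair $B$ of edges, both fed by $x_{12},x_{45}$, and a pair $B'$, both fed by $y_{12},y_{45}$;
\item $E_\sigma$, fed by the terms of $\sigma$, for every nonempty sum $\sigma$ of distinct messages.
\end{itemize}
Each $E_\sigma$ has a terminal that reads only $E_\sigma$. The other terminals are given by \textit{rules}. The rule $\mathcal W,\sigma_1,\dots,\sigma_j\to\sigma$ stands for a terminal that reads the bottlenecks $\mathcal W$, $E_{\sigma_1},\dots,E_{\sigma_j}$ and $E_{Z-\sigma}$. A vector on the left of a rule stands for its entries, and a vector on the right gives one rule per entry. With $\calA=(A_1,A_2,B,B')$, the rules are
\begin{align}
&A_i,\ A_3,\ y_i+y_3\to x_i+x_3\qquad(i=1,2),\tag{R1}\\
&B,x_{12}\to x_{45};\quad B,x_{45}\to x_{12};\quad B',y_{12}\to y_{45};\quad B',y_{45}\to y_{12},\tag{R2}\\
&B,\ B',\ x_{12}+y_{12}\to x_{45}+y_{45},\tag{R3}\\
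&\calA\to x_5+y_5;\qquad \calA,\ A_3,\ y_3+y_4\to x_3+x_4+y_4,\tag{R4}\\
&A_1,\ A_3,\ x_1+y_3,\ x_3+y_1+y_3\to(y_1,y_3).\tag{R5}
\end{align}
None of the rule terminals has a direct edge. The edges $E_\sigma$ are adapted from the reduction in \cite{RD}, and the idea of encoding algebraic identities as demands goes back to \cite{DFZ}. Here the rules describe a matrix $\Lambda$ such that $\Lambda\oplus\Lambda$ is similar to $(\Lambda+I)\oplus I$ and $\Lambda^2-\Lambda-I$ is invertible.

\section{Upper bounds on coding capacity of constructed sum-networks}\label{sec:upper}
Each of $G_1,\dots,G_4$ has a terminal that reads at most one bottleneck and has just one path from each source. By \eqref{eq:rds}, these networks and $G_1^R$ have capacity at most $1$ in every characteristic.

The next lemma is a general form of \cite[Lemmas 1 and 2]{TR15}; see Appendix~\ref{app:partial} for the proof.

\begin{lemma}\label{lem:partial}
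Let $J$ be a set of bottlenecks read by a terminal, and let $U$ be a set of sources all of whose paths to that terminal pass through $J$. In every code, $\sum_{u\in U}X_u$ is a function of $W_J$ and of the messages outside $U$ that feed $J$.
\end{lemma}

\begin{theorem}\label{thm:ub1}
If $p\nmid k$, then $G_1(k,r)$ and $G_1^R(k,r)$ have capacity at most $g/(g+r)$.
\end{theorem}
\begin{proof}
Consider an $(m,n)$ code for $G_1$. By Lemma~\ref{lem:partial}, $W_w$ determines $\Sigma_w$ for each point $w$, and $W_L$ determines $\Sigma_L$ for each line $L$. Let $L$ have direction $i$ and $i$-th coordinate $c$. Source $(i,c)$ feeds all $g$ points of $L$, and every other source feeds at most one. Hence
\[
\sum_{w\in L}\Sigma_w-\Sigma_L=kX_{i,c},
\]
so $W_L$ determines $X_{i,c}$. Also, the $W_w$ with $w\in L$ are independent given $X_{i,c}$. Therefore
\begin{equation}\label{eq:line}
m=I(X_{i,c};W_L)\le\sum_{w\in L}I(X_{i,c};W_w).
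\end{equation}
We now average, as in lower bounds for locally decodable codes \cite{KT}. For fixed $w$, the variables $\Sigma_w,X_{1,w_1},\dots,X_{r,w_r}$ are independent, because $\Sigma_w$ contains the term $X_{0,w_0}$. Thus
\[
n\ge H(W_w)\ge m+\sum_{i=1}^rI(X_{i,w_i};W_w).
\]
Summing over $w$ and applying \eqref{eq:line} to all $rg^r$ lines gives
\begin{equation}\label{eq:count}
g^{r+1}n\ge(g^{r+1}+rg^r)\,m,
\end{equation}
which is the required bound.

In $G_1^R$ the sources are the points and the lines, and terminal $(i,c)$ reads all $w$ with $w_i=c$. A line through $w$ has no other point with $0$-th coordinate $w_0$. So Lemma~\ref{lem:partial}, applied to terminal $(0,w_0)$ and $J=\{w\}$, shows that $W_w$ determines $\Sigma_w$.

Let $L$ be as above. Any other line that meets $L$ has a different direction, and so has just one point with $i$-th coordinate $c$. Lemma~\ref{lem:partial}, applied to terminal $(i,c)$ and $J=L$, shows that $W_L$ determines $\Sigma_L$. Since $\sum_{w\in L}\Sigma_w-\Sigma_L=kX_L$, the bottlenecks determine the messages of all lines. Through the $\Sigma_w$ they then determine the messages of all points. This gives \eqref{eq:count} again.
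\end{proof}

\begin{theorem}\label{thm:ub2}
If $p\mid k$, then $G_2(k,r)$ has capacity at most $g/(g+r)$.
\end{theorem}
\begin{proof}
We show by induction on $l$ that the bottlenecks together determine the messages of level $l$. Suppose that they determine all messages of lower level. By Lemma~\ref{lem:partial} they determine $Z_{l,z}$ for every $z$.

If $l<r$, sum \eqref{eq:Z} over $z_{l+1}\in\Zg$. A term of level $j>l$ acquires the factor $\sum_{z_{l+1}}[z_{l+1}\ne u_{l+1}]=k$, which is $0$ in $\F_p$. What remains is
\[
\sum_{u:\,u_{l+1}=0}\ \prod_{i\le l}K(z_i,u_i)\prod_{i>l+1}[z_i=u_i]\ X_{l,u}.
\]
As $z$ varies, these sums are the image of the level-$l$ messages under $K^{\otimes l}\otimes I$. If $l=r$, the $Z_{r,z}$ themselves are the image of the level-$r$ messages under $K^{\otimes r}$. The matrix $K$ is invertible over every field: row $0$ is all ones, and row $0$ minus row $z$ is the $z$-th unit vector for $z\ne0$. This completes the induction. Hence $g^rn\ge(g^r+rg^{r-1})m$.
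\end{proof}

\begin{theorem}\label{thm:ub3}
If $p\nmid k$, then $G_3(k,h,v)$ has capacity at most $\binom vd/\binom vD$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:threshold} and~\ref{lem:partial}, the bottlenecks determine $\sum_Uf_U(1_Y)X_U$ for every $Y$ with $|Y|\le D$. Suppose that $\sum_U\lambda_Uf_U(1_Y)=0$ for all these $Y$, where $\lambda_U\in\F_p$. The polynomial $\sum_U\lambda_Uf_U$ is multilinear of degree at most $D$. It must be zero, since otherwise it would not vanish at the indicator of one of its inclusion-minimal monomials. Its coefficient of $\prod_{i\in U}y_i$ is $\pm\lambda_U$ times a power of $k$, so every $\lambda_U$ is $0$. Thus the $\binom vd$ bottlenecks determine all $\binom vD$ messages.
\end{proof}

For $G_4$ we need two inequalities from the standard entropic sumset calculus \cite{KV,Tao}. Appendix~\ref{app:sumset} proves them in the form we use. Sumset inequalities were also used by Sun \cite{Sun} for a $p$-dependent converse in a computation problem with one receiver.

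\begin{lemma}\label{lem:sumset}
Let the pairs $(U,A)$ and $(V,B)$ be independent, where $U$ and $V$ take values in the same finite $\F_p$-vector space, and let $\pi$ be a linear map. Suppose that $H(U+V|A,B)\le H(U|A)+\varepsilon$.
\begin{enumerate}
\item[(i)] Then $H(\pi V|B)\le H(\pi U|A)+\varepsilon$.
\item[(ii)] If also $H(U+V|A,B)\le H(V|B)+\varepsilon$, then $H(\pi U+j\pi V|A,B)\le H(\pi V|B)+2j\varepsilon$ for every integer $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:ub4}
There is an absolute constant $c_0>0$ with the following property. If $a$ is a positive integer and $a^2\equiv a+1\pmod p$, then $G_4$ has capacity at most $1-c_02^{-a}/a$.
\end{theorem}
\begin{proof}
Consider an $(m,n)$ code and put $\delta=n-m\ge0$. We write $\alpha\lesssim\beta$ if $\alpha\le\beta+\kappa a\delta$ for an absolute constant $\kappa$.

By Lemma~\ref{lem:partial}, $E_\sigma$ determines $\sigma$, so $H(E_\sigma|\sigma)\le\delta$. A rule $\mathcal W,\sigma_1,\dots,\sigma_j\to\sigma$ has $j\le2$, and its terminal decodes $Z$. Hence $H(\sigma|\mathcal W,\sigma_1,\dots,\sigma_j,Z-\sigma)\le3\delta$. The sum $Z-\sigma$ contains $x_0$, so it is independent of the ten other messages taken together. Therefore every rule gives
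\begin{equation}\label{eq:rule}
H(\sigma\,|\,\mathcal W,\sigma_1,\dots,\sigma_j)\le3\delta .
\end{equation}
Let $U_i=(x_i,y_i)$, $\pi_j(x,y)=x+jy$ and $\mu(j)=I(\pi_jU_3;A_3)$. Each $\pi_jU_i$ has entropy $m$. We bound $\mu(a)$ from both sides.

\emph{Upper bound on $\mu(a)$.} By (R1) and \eqref{eq:rule}, $H(U_i+U_3|A_i,A_3)\le m+3\delta$ for $i=1,2$. Also $H(U_i|A_i)\ge2m-n=m-\delta$ for $i=1,2,3$. Lemma~\ref{lem:sumset} with $\varepsilon=4\delta$ gives
\begin{align}
H(\pi_jU_i|A_i)&\gtrsim m-\mu(j)\qquad(i=1,2,\ \text{all } j),\label{eq:same}\\
H(\pi_aU_1+a\pi_aU_3|A_1,A_3)&\lesssim m-\mu(a).\label{eq:comb}
\end{align}
Put $\sigma_1=x_1+y_3$ and $\sigma_2=x_3+y_1+y_3$. By (R5), $H(U_1,U_3|A_1,A_3,\sigma_1,\sigma_2)\lesssim0$. Since $H(U_1,U_3|A_1,A_3)\ge4m-2n$, we get $H(\sigma_1,\sigma_2|A_1,A_3)\gtrsim2m$, and so $H(\sigma_1+a\sigma_2|A_1,A_3)\gtrsim m$. The congruence $a^2\equiv a+1$ gives $\sigma_1+a\sigma_2=\pi_aU_1+a\pi_aU_3$. Comparing with \eqref{eq:comb}, we obtain
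\begin{equation}\label{eq:small}
\mu(a)\lesssim0 .
\end{equation}

\emph{Lower bound on $\mu(a)$.} By (R2), $H(B,x_{12})\gtrsim4m$. As $H(B)\le2n$, it follows that $I(B;x_{12})\lesssim0$. The same holds for $I(B;x_{45})$, $I(B';y_{12})$ and $I(B';y_{45})$. The $x$'s are independent of the $y$'s, so
\begin{equation}\label{eq:indep}
I(U_1,U_2;B,B')\lesssim0,\qquad I(U_4,U_5;B,B')\lesssim0 .
\end{equation}
Let $x=(x_{12},x_{45})$ and $y=(y_{12},y_{45})$. Both $H(x|B)$ and $H(y|B')$ lie between $2m-2\delta$ and $H(x+y|B,B')$, which is at most $2m+6\delta$ by (R3). Fix $1\le j\le a$ and write $x+jy=(R_j,S_j)$, where
\[
R_j=(\pi_jU_1,\pi_jU_2),\qquad S_j=(\pi_jU_4,\pi_jU_5).
\]
Lemma~\ref{lem:sumset}(ii), with $\varepsilon=8\delta$ and $\pi$ the identity, gives $H(R_j,S_j|B,B')\lesssim2m$. By \eqref{eq:indep}, $H(S_j|B,B')\gtrsim2m$, so $H(R_j|S_j,B,B')\lesssim0$. Using this, then \eqref{eq:indep}, and then \eqref{eq:same}, we get
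\[
H(S_j|\calA)\gtrsim H(R_j|\calA)\gtrsim H(R_j|A_1,A_2)\gtrsim2m-2\mu(j).
\]
By subadditivity of entropy,
\begin{equation}\label{eq:split}
I(\pi_jU_4;\calA)+I(\pi_jU_5;\calA)\lesssim2\mu(j).
\end{equation}

The first rule of (R4) gives $I(\pi_1U_5;\calA)\gtrsim m$, so $2\mu(1)\gtrsim m$ by \eqref{eq:split}. Let $V=(x_4+y_4,y_4)$, so that $\pi_{j-1}V=\pi_jU_4$. The second rule of (R4) gives $H(U_3+V|A_3,\calA)\le m+3\delta\le H(U_3|A_3)+4\delta$. By Lemma~\ref{lem:sumset}(i), $I(\pi_jU_4;\calA)\gtrsim\mu(j-1)$. So \eqref{eq:split} gives $2\mu(j)\gtrsim\mu(j-1)$ for $2\le j\le a$.

When we iterate this inequality, the errors form a geometric series. Hence $\mu(a)\gtrsim2^{-a}m$. Together with \eqref{eq:small}, this gives $2^{-a}m\le\kappa a(n-m)$ for an absolute $\kappa\ge1$. The theorem follows with $c_0=1/(2\kappa)$.
\end{proof}

\section{Linear network codes for constructed sum-networks}\label{sec:codes}
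In all our codes $m\le n$, and an edge that is not a bottleneck forwards its input. A terminal that reads the set $J$ therefore succeeds once it knows $\Sigma_J$. For terminal $(l,z)$ of $G_2$ it is enough to know $Z_{l,z}$.

\subsection{Codes of rate one}
Take $m=n=1$ and $W_w=\Sigma_w$. In $G_1$, $G_1^R$ and $G_3$, the number of bottlenecks shared by a source and a terminal is either $0$ or congruent to $1$ modulo $k$. So if $p\mid k$, a terminal gets $\Sigma_J$ by adding the vectors it reads. In $G_2$, terminal $(l,z)$ adds the vectors it reads and removes the messages of level less than $l$. This leaves $k^fZ_{l,z}$, which determines $Z_{l,z}$ if $p\nmid k$.

\subsection{Codes of rate $g/(g+r)$}
These codes work in every characteristic. Take $m=g$ and $n=g+r$, and write $X[c]$, $c\in\Zg$, for the components of $X\in\F_p^g$. As in \cite{TR15}, each bottleneck carries its sum together with slices of correction terms. For $G_1$ let
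\[
W_w=\big(\Sigma_w,\ X_{1,w_1}[w_0],\ \dots,\ X_{r,w_r}[w_0]\big).
\]
On a line $L$ of direction $i$ with $i$-th coordinate $c$, the coordinate $w_0$ takes every value. The terminal of $L$ thus receives all of $X_{i,c}$ and computes $\Sigma_L=\sum_{w\in L}\Sigma_w-kX_{i,c}$. Reversal gives a code of the same rate for $G_1^R$.

For $G_2$, define $K'(0,u)=[u=1]$ and $K'(z,u)=[z\ne u]$ for $z\ne0$. For $1\le l\le r$ put
\[
Y_{l,w}=\sum_{(j,u):\,j\ge l}\Big(\prod_{i<l}K'(w_i,u_i)\Big)\,[u_l=w_l+1]\ \omega_l(w;j,u)\,X_{j,u}.
\]
A source with a nonzero coefficient here has $u_i\ne w_i$ for $i\le j$ and $u_i=w_i$ for $i>j$, so it feeds $w$. We may therefore set
\[
W_w=\big(\Sigma_w,\ Y_{1,w}[w_1],\ \dots,\ Y_{r,w}[w_r]\big).
\]
The next lemma is proved in Appendix~\ref{app:code2}.

\begin{lemma}\label{lem:code2}
With this code, $Z_{l,z}$ is a linear function of the bottlenecks read by $(l,z)$ and of the messages of level less than $l$.
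\end{lemma}

\subsection{Codes for $G_4$}\label{sec:code4}
Let $b\ge2$ be such that $j^2\not\equiv j+1\pmod p$ for $1\le j\le b$. We give a code with $n=2^b$ and $m=n-2$.

Let $\Lambda$ be the $n\times n$ diagonal matrix whose diagonal lists $2^{b-j}$ copies of $j$ for each $1\le j\le b$, followed by one more copy of $b$. The diagonals of $\Lambda\oplus\Lambda$ and $(\Lambda+I)\oplus I$ both contain $2^{b+1-j}$ copies of $j$ for each $1\le j\le b$, and these account for $2n-2$ entries. So there is a permutation matrix $T$ such that $\Lambda'=T(\Lambda\oplus\Lambda)T^{-1}$ differs from $(\Lambda+I)\oplus I$ in at most two diagonal positions.

Embed all messages in $\F_p^n$ by inserting zeros at the same two coordinates, chosen to include those positions modulo $n$. Then $\Lambda'y_{45}=((\Lambda+I)y_4,y_5)$. Set
\[
A_i=x_i+\Lambda y_i,\qquad B=x_{45}-Tx_{12},\qquad B'=y_{45}-Ty_{12},\qquad E_\sigma=\sigma .
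\]
We must check that the left side of each rule determines its right side. For (R1), $x_i+x_3=A_i+A_3-\Lambda(y_i+y_3)$. Rules (R2) and (R3) hold because $T$ is linear and invertible. Next,
\[
B+\Lambda'B'+T(A_1,A_2)=x_{45}+\Lambda'y_{45}=(x_4+y_4+\Lambda y_4,\ x_5+y_5).
\]
The second entry gives the first rule of (R4). Adding $A_3-\Lambda(y_3+y_4)$ to the first entry gives the second rule.

The left side of (R5) determines $\alpha=\Lambda y_1-y_3$ and $\beta=(\Lambda-I)y_3-y_1$. We have $(\Lambda-I)\alpha+\beta=(\Lambda^2-\Lambda-I)y_1$, and this matrix is invertible by the choice of $b$. So $y_1$ and $y_3$ are determined. The rate is $1-2^{1-b}$.

\section{Capacity across message alphabets}\label{sec:main}
Theorems~\ref{thm:ub1}--\ref{thm:ub3} and the codes above give the following capacities. Each exact value is attained by a linear code.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
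 & G_1(k,r),\ G_1^R(k,r) & G_2(k,r) & G_3(k,h,v)\\ \hline
p\mid k & 1 & g/(g+r) & 1\\
p\nmid k & g/(g+r) & 1 & \le\binom vd/\binom vD
\end{array}
\end{equation}

\begin{example}
For odd $v\ge3$, the network $G_1(2,(v-1)/2)$ has capacity $1$ in characteristic $2$ and $6/(5+v)$ otherwise. It has $3(v+1)/2$ sources, while \eqref{eq:rds} shows that at least $(v+5)/6$ are needed. For $v=99$ it has $150$ sources, against $1716$ in \cite{TR15}. It has exponentially many terminals, which is the reason for introducing $G_3$.
\end{example}

\subsection{Large characteristics}
The next theorem restricts every sum-network. Its proof combines the re-encoding of edge alphabets in \cite{CDFZ} with the familiar embedding of integer sums in a large prime field (see, e.g., \cite{JWG}).

\begin{theorem}\label{thm:limit}
For every sum-network with $s$ sources, $C_\infty=\lim_{p\to\infty}C_p$ exists, and $C_q\ge C_\infty/(1+\log_qs)$ for every prime $q$.
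\end{theorem}
\begin{proof}
Take an $(m,n)$ code over $\F_p$ with $p>s$, and let $\beta=\lceil p/s\rceil$. A sum of $s$ digits from $\{0,\dots,\beta-1\}$ is less than $p$. Applied to base-$\beta$ expansions, the code therefore delivers the integer sum of any $s$ integers in $[0,\beta^m)$.

Let $m'=\lfloor m\log\beta/\log(sq)\rfloor$, and read a message in $\F_q^{m'}$ as the base-$sq$ expansion of such an integer. No carries occur when $s$ of these are added, so their integer sum determines the sum in $\F_q^{m'}$. Each edge vector can be encoded injectively by $\lceil n\log_qp\rceil$ symbols of $\F_q$. Repeating the original code makes the rounding negligible. Hence
\[
C_q\ge C_p\,\frac{1-\log_ps}{1+\log_qs}.
\]
Let $\overline C=\limsup_pC_p$, which is finite by \eqref{eq:rds}. Letting $p\to\infty$ gives $C_q\ge\overline C/(1+\log_qs)$. Letting $q\to\infty$ then gives $\liminf_qC_q\ge\overline C$.
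\end{proof}

\subsection{Sum-networks with the largest gap}
\begin{theorem}\label{thm:gap}
Let $P$ be a nonempty proper subset of the primes, and let $N\ge1$.
\begin{enumerate}
\item[(a)] If $P$ is finite and $g=1+\prod_{p\in P}p$, then
\[
N/g^2\le\Gamma_P(N,\infty)\le N,\qquad N/g^2\le\Gamma_P(\infty,N)\le N,
\]
and $\Gamma_P(N,N)=N^{1-o(1)}$ as $N\to\infty$.
\item[(b)] If $P$ is cofinite, $g=1+\prod_{p\notin P}p$, and $q$ is the largest prime outside $P$, then
\[
\tfrac1g\log_{2g}N\le\Gamma_P(N,N)\le\Gamma_P(N,\infty)\le1+\log_qN .
\]
\item[(c)] If $P$ is neither finite nor cofinite, then $\Gamma_P(\infty,\infty)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (a) and (b) take $k=g-1$ and use \eqref{eq:table}.

(a) The upper bounds follow from \eqref{eq:rds}. The first two lower bounds are trivial for $N<2g$. Otherwise take $G_1$ and $G_1^R$ with $r=\lfloor N/g\rfloor-1$. Their gap is $1+r/g\ge N/g^2$.

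For the last claim, fix $h$ and take $G_3$ with $v=\lfloor N^{1/D}\rfloor-1$. As $N\to\infty$, its gap is at least $\binom vd^{-1}\binom vD=\Omega(N^{1-(k/g)^h})$. The exponent tends to $1$ as $h$ grows.

(b) The lower bound is trivial for $N<2g$. Otherwise take $G_2$ with $r=\lfloor\log_{2g}N\rfloor$. Its numbers of sources and terminals are at most $(r+1)g^r\le(2g)^r\le N$, and its gap is $1+r/g\ge(r+1)/g$. For the upper bound, $\inf_{p\in P}C_p\le C_\infty\le(1+\log_qN)C_q$ by Theorem~\ref{thm:limit}.

(c) Both $P$ and its complement are infinite, so $\inf_{p\in P}C_p\le C_\infty\le\sup_{q\notin P}C_q$.
\end{proof}

\subsection{Sum-networks with prescribed capacities}
\begin{theorem}\label{thm:profile}
Let $\gamma$ be a nonnegative function on the primes.
\begin{enumerate}
\item[(a)] Suppose that $\gamma$ takes finitely many values, all positive and rational. There is a sum-network with $C_p=\gamma(p)$ for all $p$ if and only if $\gamma$ is constant outside a finite set. In that case the network can be chosen so that a linear code attains the capacity over every finite field.
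\item[(b)] The function $\gamma$ is a uniform limit of capacity functions of sum-networks if and only if $\gamma(p)$ has a finite limit as $p\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both conditions are necessary by Theorem~\ref{thm:limit}. A convergent nonnegative function is a uniform limit of eventually constant positive rational ones. So it remains to prove sufficiency in (a).

Let $\gamma$ equal $\gamma_\infty$ outside a finite nonempty set $P_0$, and fix an integer $M\ge2$ with $M\ge\max\gamma$. Replacing each edge of a network by $\alpha$ parallel edges multiplies all capacities and linear rates by $\alpha$, since an $(m,n)$ code for the new network is an $(m,\alpha n)$ code for the old one. Given positive integers $\nu,\nu'$, the choice $\alpha=\nu M$ and $r=g(\nu'M-1)$ turns the values $g/(g+r)$ and $1$ in \eqref{eq:table} into $\nu/\nu'$ and $\nu M\ge M$. We obtain in this way
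\begin{itemize}
\item from $G_1$ with $k=\prod_{p\in P_0}p$, a network with capacity $\gamma_\infty$ outside $P_0$ and at least $M$ on $P_0$;
\item from $G_2$ with $k=p$, for each $p\in P_0$, a network with capacity $\gamma(p)$ at $p$ and at least $M$ at every other prime.
\end{itemize}
Take the disjoint union of these networks, and join each source by $M$ parallel edges to every terminal of the other components.

At each prime $p$ the smallest capacity of a component is $\gamma(p)$. Setting the messages of the other components to zero shows that $C_p\le\gamma(p)$. Conversely, by repetition and padding, all components have linear $(m,n)$ codes with a common pair satisfying $m/n=\gamma(p)$. Since $m\le Mn$, the new edges can carry the messages of the other components in full. Every terminal then recovers $Z$. The same matrices give a code over every extension of $\F_p$.
\end{proof}

\subsection{A sum-network with infinitely many capacities}
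\begin{theorem}\label{thm:golden}
The network $G_4$ has $C_p=1$ if and only if $p\equiv\pm2\pmod5$. For every other prime,
\[
c_0\,2^{-a}/a\le1-C_p\le4\cdot2^{-a},
\]
where $a$ is the least positive solution of $a^2\equiv a+1\pmod p$. In particular, $C_p$ takes infinitely many values.
\end{theorem}
\begin{proof}
By quadratic reciprocity, and inspection for $p=2$ and $p=5$, the congruence has no solution exactly when $p\equiv\pm2\pmod 5$. In that case Section~\ref{sec:code4} applies for every $b$, so $C_p=1$. Otherwise $a\ge3$, and the two bounds follow from Theorem~\ref{thm:ub4} and from Section~\ref{sec:code4} with $b=a-1$. There are infinitely many such primes by Dirichlet's theorem, and $a>\sqrt p$ for each of them. Along these primes $C_p$ is less than $1$ and tends to $1$.
\end{proof}

An analogous failure to stabilize in $p$ was found for homology gradients by Grabowski and Schick \cite{GS}.

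\section{Conclusion}
For every set of favored characteristics, we have found the order of the largest capacity gap in terms of the number of sources. We have also characterized the rational capacity functions with finitely many values and the uniform closure of all capacity functions, and shown that infinitely many values can occur. We have not determined the leading constants in Theorem~\ref{thm:gap}, or whether $\Gamma_P(N,N)$ is linear in $N$ for finite $P$. An exact description of the capacity functions with infinitely many values also remains open.

\section{Appendix}
\subsection{Proof of Lemma \ref{lem:threshold}}\label{app:threshold}
Both claims are clear for $h=0$, and we use induction. Let $e_i$ be the $i$-th elementary symmetric polynomial in $g$ variables. The number of minterms in the support of $y$ is $e_k$ applied to the corresponding numbers for the blocks. It is $0$ if $f_{h-1}=1$ on fewer than $k$ blocks. Modulo $k$, it is $1$ if there are exactly $k$ such blocks, and $k+1\equiv1$ if there are $k+1$.

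On Boolean inputs, $e_k-ke_{k+1}$ is the indicator that at least $k$ inputs equal $1$. Substituting the polynomials $f_{h-1}$ on the disjoint blocks gives a multilinear polynomial for $f_h$. Only $e_{k+1}$ contributes to the product of all the variables. Its coefficient $\alpha_h$ therefore satisfies $\alpha_0=1$ and $\alpha_h=-k\alpha_{h-1}^g$.

\subsection{Proof of Lemma \ref{lem:partial}}\label{app:partial}
Every source in $U$ feeds $J$. Replace by zero the message of each source that does not feed $J$. This changes neither $W_J$ nor $\sum_{u\in U}X_u$, and all messages outside $U$ are now known. The inputs of the terminal that come from $J$ are functions of $W_J$. Its other inputs depend only on messages outside $U$. We can thus run its decoder and subtract the messages outside $U$ from the result.

\subsection{Proof of Lemma \ref{lem:sumset}}\label{app:sumset}
By independence,
\[
H(U+V|A,B)-H(U|A)=I(V;U+V|A,B),
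\]
and likewise with the two pairs exchanged. Applying $\pi$ to both arguments cannot increase mutual information. So the hypotheses pass to $\pi U$ and $\pi V$, and we may assume that $\pi$ is the identity. Part (i) follows from $H(V|B)\le H(U+V|A,B)$.

For (ii), condition on values of $A$ and $B$; then $U$ and $V$ remain independent. Let $U^1,\dots,U^j$ be copies of $U$, independent of each other and of $V$, and let $S$ be their sum. The variables $U^i+V$ are independent given $V$, and their sum is $S+jV$. Hence
\[
H(U+jV)\le H(S+jV)=H(S)+I(V;S+jV)\le H(S)+jI(V;U+V).
\]
Telescoping and data processing give
\[
H(S)\le H(V+S)=H(V)+\sum_{i=1}^jI(U^i;V+U^1+\dots+U^i)\le H(V)+jI(U;U+V).
\]
Combining the two bounds and averaging over $A$ and $B$ proves (ii).

\subsection{Proof of Lemma \ref{lem:code2}}\label{app:code2}
We use induction on $l$. For $l=0$ the terminal reads $z$, and $Z_{0,z}=\Sigma_z$.

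Let $l\ge1$. For $c\in\Zg$, let $z^c$ be $z$ with coordinate $l$ replaced by $c$. Removing the terms of level $l-1$, which are known, from $Z_{l-1,z^c}$ leaves
\[
Z'_c=\sum_{(j,u):\,j\ge l}\Big(\prod_{i<l}K(z_i,u_i)\Big)\,[u_l\ne c]\ \omega_l(z;j,u)\,X_{j,u}.
\]
If $z_l\ne0$, the terminals $(l,z)$ and $(l-1,z)$ read the same bottlenecks and $Z_{l,z}=Z'_{z_l}$, so we are done by induction.

If $z_l=0$, terminal $(l,z)$ reads the bottlenecks of $(l-1,z^c)$ for every $c$, so by induction it knows every $Z'_c$. Fix $c$. We have
\[
Z_{l,z}-Z'_{c+1}=\sum_{(j,u):\,j\ge l}\Big(\prod_{i<l}K(z_i,u_i)\Big)\,[u_l=c+1]\ \omega_l(z;j,u)\,X_{j,u}.
\]
Now $K(0,\cdot)=K'(0,\cdot)+K'(1,\cdot)$, and the other rows of $K$ and $K'$ agree. Expanding the product turns the right side into $\sum_wY_{l,w}$. Here $w$ ranges over the points with $w_l=c$, with $w_i\in\{0,1\}$ for each free $i<l$, and with $w_i=z_i$ elsewhere. The terminal reads all these $w$, and each carries $Y_{l,w}[c]$. It therefore obtains $Z_{l,z}[c]$ for every $c\in\Zg$.

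\end{document}
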